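\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Generic uniqueness for a non-overdetermined phaseless inverse scattering problem for the 3-D Helmholtz equation at a single frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-D medium, possibly absorbing, is illuminated by plane waves of one frequency whose directions run along an arc of a circle. Only the modulus of the far field pattern is recorded, with no reference wave or reference object. These data depend on three variables. We prove that they determine a generic smooth dielectric constant up to a translation. If the incident directions fill an open set, then the same is true for every faceted medium at each frequency outside a discrete set.
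\end{abstract}

\textbf{Keywords}: phaseless inverse scattering, single frequency, non-overdetermined data, uniqueness

\textbf{2020 Mathematics Subject Classification}: 35R30, 78A46

\section{Introduction}

In coherent diffraction imaging, a nanoparticle or a cell is placed in a monochromatic beam and rotated about one axis, while a distant detector records diffraction patterns. At optical and X-ray wavelengths the detector responds to intensity only. The resulting Phaseless Inverse Scattering Problem (PISP) is to find the dielectric constant of the sample from a real function of three variables: two angles of observation and the angle of rotation. This problem is usually treated in the Born approximation. Here we keep all multiple scattering.

At a fixed frequency the Helmholtz equation is a Schr\"odinger equation. So the problem is also a form of an old question of quantum scattering theory, see Chapter 10 of \cite{CS}: does the differential cross section at one energy determine the potential?

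Let $c(x)=1+\beta(x)$, $x\in\R^3$, be the dielectric constant. A \emph{sector} is a closed convex cone $\Sigma\neq\{0\}$ in the half plane $\{\Im z\ge0\}$ with opening less than $\pi$. A ray is allowed. We call $\beta$ \emph{admissible} if it is bounded, measurable, compactly supported and takes values in some sector. The last condition means that for some $\gamma\in\R$ and $\delta>0$
\[
\Im\beta\ge0,\qquad \Re(e^{-i\gamma}\beta)\ge\delta|\beta|. \tag{1.1}
\]
For example, (1.1) holds if $\Im c\ge0$ and $\Re c-1$ does not change sign.

Let $k>0$ be the wave number and let $\omega\in\Sp$ be the incident direction. The total field $u$ and the scattering amplitude $A$ are defined by
\[
\Delta u+k^2c(x)u=0,\qquad
u(r\theta)=e^{ikr\omega\cdot\theta}+\frac{e^{ikr}}{r}A(\theta,\omega)+O(r^{-2}),\quad r\to\infty, \tag{1.2}
\]
where $\theta\in\Sp$. The translate $\beta(x-y)$ has the amplitude $A^y=e^{iky\cdot(\omega-\theta)}A$. Hence $|A|$ carries no information about the position of the sample.

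Fix $s\in(-1,1)$, an open arc $L$ of the circle $\{\omega\in\Sp:\omega_3=s\}$ and a non-empty open set $S\subset\Sp$. Rotating the sample about the vertical axis amounts to moving $\omega$ along this circle.

\textbf{Phaseless Inverse Scattering Problem (PISP)}. For one value of $k$ we are given
\[
|A(\theta,\omega)|,\qquad \theta\in S,\ \omega\in L. \tag{1.3}
\]
Find $c(x)$ up to a translation.

Let $\Omega\subset\R^3$ be a non-empty bounded open set and let $\Sigma$ be a sector. Let $X$ be the closure of the set of $\Sigma$-valued functions of $C_0^\infty(\Omega)$ under uniform convergence of all derivatives. This is a complete metric space. Our main result is the following.

\textbf{Theorem 1}. \emph{For every $k>0$ there is a dense $G_\delta$ set $X_0\subset X$ with the following property. If $\beta\in X_0$ and $\beta'$ is any admissible function with the same data (1.3), then $\beta'(x)=\beta(x-y)$ for some $y\in\R^3$.}

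The function $\beta'$ need not be generic, smooth, supported in $\Omega$ or $\Sigma$-valued.

With more incident directions we obtain uniqueness for an explicit class. Call an admissible $\beta$ \emph{faceted} if it vanishes outside a convex polyhedron $P$ and agrees in $P$, near the edges, with a $C^1$ function that is non-zero at every vertex. Away from the edges it is only required to be admissible.

\textbf{Theorem 2}. \emph{Let $\beta$ be faceted. There is a set $K_\beta\subset(0,\infty)$, finite in each bounded interval, with the following property. Let $k\notin K_\beta$, let $\beta'$ be any admissible function, and suppose that at this one $k$ the amplitudes satisfy $|A'|=|A|$ on a non-empty open subset of $\Sp\times\Sp$. Then $\beta'$ is a translate of $\beta$.}

Both theorems are false in the Born approximation. Indeed, if $\gamma$ is the angle of the bisector of $\Sigma$, then $e^{2i\gamma}\overline{\beta(-x)}$ is again $\Sigma$-valued, and its Fourier transform has the same modulus as that of $\beta$.

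The starting point of this work is the theorem of Klibanov \cite{K16}. It recovers a real $c\in C^{15}$, $c\ge1$, with regular geodesics from the modulus of the total field of point sources, known on an interval of frequencies. Related results are in \cite{K14,KR}. At one frequency, uniqueness has been obtained by producing interference: with the incident wave \cite{No1}, between two incident waves \cite{XZZ}, or with the help of a known scatterer \cite{JLZ,ZG}, see also \cite{No2}. For spherically symmetric scatterers without absorption, unitarity restricts the phase \cite{IM,Ma,Ne}. The lack of uniqueness results for general scatterers from $|A|$ alone, even up to a translation, is pointed out in \cite{JLZ}.

The data of \cite{K16} depend on six variables, and that paper stresses how little is known about non-overdetermined 3-D problems, even with the phase. For the Schr\"odinger equation with the phase and all frequencies, there are the generic theorems of \cite{St} and the theorem of \cite{RS} for two opposite plane waves. A single frequency problem with the phase and a one-parameter family of sources is studied in \cite{KKN} within an approximate model. The data (1.3) depend on as many variables as $c(x)$. To the best of our knowledge, Theorem 1 is new even if the phase is added to (1.3).

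Theorem 1 is a statement about Baire category, and it gives no test for an individual smooth medium. We do not know whether every admissible medium is determined at one frequency, and we prove no stability estimate.

The proofs continue $A$ to complex directions, as in \cite{Ra}. It is known from Fourier phase retrieval that an irreducible entire function is essentially determined by its modulus \cite{BS,SH}. It is also known that exponentially growing solutions single out corners \cite{BPS,Ik}. There are two new steps. First, the waves passing from one corner to another connect the sheets of the complex zero set of $A$, which yields irreducibility. Second, each corner then acts as a receiver that records the total field for \emph{all} incident directions. Theorem 1 follows by adding many weak corners to a given medium.

Section 2 contains the lemmata. Theorems 1 and 2 are proved in sections 3 and 4.

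\section{Lemmata}

The product $a\cdot b$ on $\C^3$ is bilinear. A vector $\zeta\ne0$ is \emph{null} if $\zeta\cdot\zeta=0$. In that case the map $x\mapsto\zeta\cdot x$ from $\R^3$ to $\C$ is, up to a similarity, the orthogonal projection along $\Re\zeta\times\Im\zeta$. Put
\[
M=\{a\in\C^3:a\cdot a=-k^2\},\qquad \Gamma=\{b\in M:b_3=iks\},\qquad \zeta_0=(1,i,0).
\]
The closure $\overline M$ of $M$ in $\mathbb{CP}^3$ is a smooth quadric, isomorphic to $\mathbb{CP}^1\times\mathbb{CP}^1$. The conic $M_\infty=\overline M\setminus M$ consists of the classes $[\zeta]$ of null vectors. The curve $\Gamma$ is parametrized by
\[
b(t)=t\zeta_0-\frac{k^2(1-s^2)}{4t}\,\overline{\zeta_0}+(0,0,iks),\qquad t\in\C\setminus\{0\}.
\]
As $t\to\infty$ along a ray, $\Re b(t)=\tau\nu$, where $\tau\to\infty$ and $\nu$ is a fixed horizontal unit vector. Every such $\nu$ occurs. Below $B$ stands for either $\Gamma$ or $M$.

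\subsection{The total field and the amplitude for complex directions}

Let $\Phi(x,\xi)=e^{ik|x-\xi|}/(4\pi|x-\xi|)$. Since $\Im\beta\ge0$, the Lippmann--Schwinger equation is uniquely solvable for all $k\ge0$ \cite{CK,Ki}. Let $G$ be the outgoing Green's function,
\[
G(x,\xi)=\Phi(x,\xi)+k^2\int\Phi(x,x')\beta(x')G(x',\xi)\,dx'.
\]
It is symmetric, $G-\Phi$ is continuous, and $G(\cdot,\xi)$ is $C^1$ away from $\xi$. For $x\neq\xi$ it is analytic in $k\in[0,\infty)$ and non-zero at $k=0$. For $a,b\in M$ define
\[
u(x,b)=e^{b\cdot x}+k^2\int\Phi(x,\xi)\beta(\xi)u(\xi,b)\,d\xi
=e^{b\cdot x}+k^2\int G(x,\xi)\beta(\xi)e^{b\cdot\xi}\,d\xi, \tag{2.1}
\]
\[
\begin{aligned}
T(a,b)&=\int e^{a\cdot x}\beta(x)u(x,b)\,dx\\
&=\int\beta e^{(a+b)\cdot x}dx+k^2\iint e^{a\cdot x}\beta(x)G(x,\xi)\beta(\xi)e^{b\cdot\xi}\,dx\,d\xi.
\end{aligned} \tag{2.2}
\]
The map $b\mapsto u(\cdot,b)$ is holomorphic with values in $C^1$ of any closed ball. The function $T$ is holomorphic and symmetric, $|T|\le Ce^{R(|a|+|b|)}$ for some $C,R$, and $4\pi A(\theta,\omega)=k^2T(-ik\theta,ik\omega)$.

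Define the \emph{twin} of $(\beta,u,T)$ by
\[
\beta^*(x)=\overline{\beta(-x)},\qquad u^*(x,b)=\overline{u(-x,-\bar b)},\qquad T^*(a,b)=\overline{T(-\bar a,-\bar b)}.
\]
The twin satisfies (2.1) and (2.2) with $\overline\Phi$ in place of $\Phi$ and with the corresponding Green's function. We have $TT^*=|T|^2$ for purely imaginary $a,b$. Such pairs form a maximally totally real submanifold of the connected manifold $M\times B$. Hence equality of the data of $\beta$ and $\beta'$ implies
\[
T'T'^*=TT^*\quad\text{on }M\times B, \tag{2.3}
\]
where $B=\Gamma$ in Theorem 1 and $B=M$ in Theorem 2.

We use three known results.

\textbf{(A) Rellich's lemma} \cite{CK}. Let $f\in L^2$ vanish outside a compact convex set $K$, and let $\int e^{a\cdot x}f\,dx=0$ for all $a\in M$. Then $\int\Phi(x,\xi)f(\xi)d\xi$ and $\int\overline\Phi(x,\xi)f(\xi)d\xi$ vanish outside $K$, and by continuity on $\partial K$.

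\textbf{(B) Uniqueness with the phase} \cite{Na,No88,Ra}, see also Chapter 6 of \cite{Ki}. A bounded compactly supported $\beta$ with $\Im\beta\ge0$ is determined by $A$ on $\Sp\times\Sp$ at one $k$.

\textbf{(C) The Thullen--Remmert--Stein theorem} \cite{ReSt}. Let $H$ be an analytic hypersurface in a complex manifold $\mathcal N$, and let $W$ be an analytic hypersurface in $\mathcal N\setminus H$. If the closure $\overline W$ omits a point of each irreducible component of $H$, then $\overline W$ is analytic in $\mathcal N$.

\textbf{Lemma 2.1}. \emph{The following hold for every admissible $\beta\ne0$ and for its twin.}

\emph{(i) As $b\to\infty$ in $M$, we have $e^{-b\cdot x}u(x,b)\to1$, uniformly for bounded $x$ such that $\Re b\cdot x\ge\max_{\xi\in\supp\beta}\Re b\cdot\xi$.}

\emph{(ii) Fix $\nu\in\Sp$ and put $I(\tau)=\int|\beta|e^{2\tau\nu\cdot x}dx$. If $b\in M$, $\Re b=\tau\nu$ and $\tau$ is large, then $\delta I(\tau)/2\le|T(\bar b,b)|\le2I(\tau)$.}

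\textbf{Proof}. (i) On $M$ we have $|\Im b|^2=|\Re b|^2+k^2$, so $|\Re b|\to\infty$. Hence the norm of $e^{b\cdot(\xi-x)}$ in $L^2(\supp\beta)$ tends to zero. Apply the Cauchy--Schwarz inequality to the last integral in (2.1).

(ii) By (1.1), the modulus of the first term in the second line of (2.2) lies between $\delta I$ and $I$. The functions $I^{-1/2}\beta e^{b\cdot x}$ and $I^{-1/2}\beta e^{\bar b\cdot x}$ are bounded in $L^2$. They concentrate near the supporting plane of $\supp\beta$ with normal $\nu$, so they tend weakly to zero. The kernel $G$ defines a compact operator on $L^2(\supp\beta)$. Hence the second term is $o(I)$. $\square$

Since $(2\tau)^{-1}\ln I(\tau)\to\max_{\supp\beta}\nu\cdot x$, the values $|T(\bar b,b)|$ in (ii) determine this maximum.

\textbf{Lemma 2.2}. \emph{Let the functions $\beta_n$ be uniformly bounded and supported in a fixed ball, with $\Im\beta_n\ge0$. If $\beta_n\to\beta$ weakly-$*$ in $L^\infty$, then $u_n\to u$ and $T_n\to T$ uniformly on compact sets.}

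\textbf{Proof}. Let $b_n\to b$, and use the maximum norm on a large closed ball. By the first equality in (2.1), the functions $f_n=u_n(\cdot,b_n)/\max(1,\|u_n(\cdot,b_n)\|)$ are bounded in $C^1$. Along a subsequence, $f_n\to f$ uniformly and $\beta_nf_n\to\beta f$ weakly-$*$. If the norms tended to infinity, $f$ would be a non-zero solution of the homogeneous Lippmann--Schwinger equation. So the norms are bounded, and every limit point of $u_n(\cdot,b_n)$ solves (2.1) and equals $u(\cdot,b)$. The convergence of $T_n$ follows from (2.2). $\square$

\textbf{Lemma 2.3}. \emph{Assume (2.3), and let $\widetilde T$ be $T'$ or $T'^*$. Suppose that $T\not\equiv0$ on $B\times B$, and that $\widetilde T/T$ is holomorphic on $M\times B'$, where $B\setminus B'$ is a proper analytic subset of $B$. Then there are $y\in\R^3$ and $\lambda\in\C$, $|\lambda|=1$, such that}
\[
\widetilde T(a,b)=\lambda e^{y\cdot(a+b)}T(a,b)\quad\text{on }M\times B. \tag{2.4}
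\]

\textbf{Proof}. After removing a further proper analytic subset, $B'$ is invariant under $b\mapsto-\bar b$, and $T(\cdot,b)\not\equiv0$ for $b\in B'$. By (2.3), $Q=\widetilde T/T$ satisfies $QQ^*=1$, so it has no zeros. Fix $b\in B'$. Since $M$ is simply connected, $Q(\cdot,b)=e^g$ with $g$ holomorphic.

Consider a complex line in $M$ on which $T(\cdot,b)\not\equiv0$. On this line $e^g$ is an entire quotient of two functions of exponential type. So it is of exponential type, and $g$ is affine there. By continuity, $g$ is affine on all lines in $M$. Introduce the coordinates
\[
a=\frac{ik}{p-q}\bigl(1-pq,\ i(1+pq),\ p+q\bigr),\qquad p\ne q.
\]
The sets $p=\text{const}$ and $q=\text{const}$ are lines with affine parameter $1/(p-q)$. Hence $(p-q)g$ is affine in each of $p$ and $q$, so it is a combination of $1,p,q,pq$. This means that $g$ is an affine function of $a$. Thus $Q=\lambda(b)e^{y(b)\cdot a}$, with $\lambda$ and $y$ holomorphic on $B'$.

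On a line $a_0+t\zeta$ both $T$ and $\widetilde T$ have exponential type at most $R|\zeta|$, with $R$ independent of $b$. Comparing their indicator diagrams gives $|y(b)\cdot\zeta|\le2R|\zeta|$. Null vectors span $\C^3$, so $y$ is bounded. It therefore extends to $B$ and is constant by Liouville's theorem. The relation $QQ^*=1$ shows that $y$ is real. Finally, $Q$ is symmetric on $B\times B$. Hence $\lambda(b)=\lambda e^{y\cdot b}$, and $QQ^*=1$ gives $|\lambda|=1$. $\square$

\subsection{Media with corners}

Let $P$ be a convex polyhedron with vertex set $V$. We consider two kinds of admissible $\beta$ supported in $P$. For each kind we define an integer $m$ and rational functions $h_v$, $v\in V$, homogeneous of degree $-m$.

\emph{Faceted media}. Triangulate $P$ without new vertices. Put $m=3$ and
\[
h_v(a)=\beta(v)\sum_{\Theta\ni v}\frac{6\operatorname{vol}\Theta}{\prod_{p}a\cdot(v-p)}.
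\]
The sum is over the tetrahedra $\Theta$ with vertex $v$, and the product is over the other three vertices $p$ of $\Theta$.

\emph{Spiked media}. These have the form
\[
\beta=\beta_0+\alpha\sum_{v\in V}\rho_v,\qquad
\rho_v\Bigl(v+\sum_{j=1}^3y_jd_j\Bigr)=\chi(y)\prod_{j=1}^3\max(y_j,0)^N. \tag{2.5}
\]
Here $\beta_0$ is smooth and supported in the interior of $P$, $\alpha\ne0$, and $N\ge1$ is an integer. The linearly independent vectors $d_j$ depend on $v$, and $v+d_j$ are interior points of $P$. The smooth function $\chi\ge0$ equals 1 near 0 and has small support, so that $\supp\rho_v$ meets $\partial P$ only at $v$. Put $m=3N+3$ and
\[
h_v(a)=\alpha\,(N!)^3\,|\det(d_1,d_2,d_3)|\prod_{j=1}^3(-a\cdot d_j)^{-N-1}.
\]

In both cases
\[
|\beta(x)|\le C|x-v|^{m-3},\qquad v\in V. \tag{2.6}
\]

For a null vector $\zeta$, let $E(\zeta)$ be the set of vertices at which $\Re\zeta\cdot x$ is maximal on $P$. Call $\zeta$ \emph{good} if no three of the points $\zeta\cdot v\in\C$, $v\in V$, are collinear and all $h_v(\zeta)$ are finite and non-zero. For good $\zeta$, the set $E(\zeta)$ consists of one vertex or of the two ends of an edge. We then write $V(\zeta)$ for the set of $v$ such that $\zeta\cdot v$ is a vertex of the polygon $\zeta\cdot P$. If $v\in V(\zeta)$, then $E(t\zeta)=\{v\}$ for $\arg t$ in an open interval.

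We say that $a\to\infty$ \emph{in the direction} $\zeta$ if $a/|a|\to\zeta/|\zeta|$. The next lemma is an asymptotic version of Brion's vertex formula \cite{Br}.

\textbf{Lemma 2.4}. \emph{Let $\beta$ be faceted or spiked. Good vectors form a dense open subset of the null cone. If $a\to\infty$ in a good direction $\zeta$, then}
\[
\int\beta\varphi e^{a\cdot x}dx=\sum_{v\in E(\zeta)}h_v(a)e^{a\cdot v}\bigl(\varphi(v)+o(1)\bigr), \tag{2.7}
\]
\emph{uniformly for $\varphi$ in compact subsets of $C^1(P)$. In particular, locally uniformly in $b\in M$,}
\[
T(a,b)=\sum_{v\in E(\zeta)}h_v(a)e^{a\cdot v}\bigl(u(v,b)+o(1)\bigr). \tag{2.8}
\]
\emph{If $\beta$ is spiked, then (2.7) and (2.8) hold for every null $\zeta$, and $h_v(\zeta)$ is finite and non-zero for $v\in E(\zeta)$.}

\textbf{Proof}. A compact part of $P$ on which $\Re\zeta\cdot x$ stays below its maximum contributes an exponentially small relative error.

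Let $\beta$ be spiked. Then only the spikes at $v\in E(\zeta)$ matter. For them $\Re\zeta\cdot d_j<0$. Rescaling $y$ by $|a|$ and dominated convergence give (2.7).

Let $\beta$ be faceted and let $\zeta$ be good. Only a neighborhood of the edges matters, so we may assume that $f=\beta\varphi\in C^1(P)$. For a tetrahedron $\Theta$ with vertices $p_0,\dots,p_3$ put
\[
x=p_0+\sum_{j=1}^3y_j(p_j-p_0),\qquad \mu_j=a\cdot(p_0-p_j).
\]
If $p_0$ is its only vertex in $E(\zeta)$, rescaling again gives the required term.

Suppose that $p_0,p_1\in E(\zeta)$, labeled so that $\Re\mu_1\ge0$. Then $|\mu_1|$, $\Re\mu_j$ and $\Re(\mu_j-\mu_1)$, $j=2,3$, exceed a positive multiple of $|a|$. Integrate by parts in $y_1\in[0,1-y_2-y_3]$. The remaining integral $\int\partial_{y_1}f\,e^{-\mu_1y_1}dy_1$ tends to zero uniformly, by the Riemann--Lebesgue lemma. Integration in $y_2,y_3$ gives
\[
\int_\Theta fe^{a\cdot x}dx=6\operatorname{vol}\Theta\left[e^{a\cdot p_0}\frac{f(p_0)+o(1)}{\mu_1\mu_2\mu_3}
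-e^{a\cdot p_1}\frac{f(p_1)+o(1)}{\mu_1(\mu_2-\mu_1)(\mu_3-\mu_1)}\right].
\]
Summation over $\Theta$ proves (2.7).

Three vertices have collinear projections only if the direction of projection is parallel to their plane. So for the density of good vectors it suffices to show that $h_v\not\equiv0$ on the null cone. This is clear for spiked media. For faceted media take an edge $[v,w]$ and $\zeta=e+ie'$, with $e,e'$ orthonormal and orthogonal to the edge. The function $(a\cdot(v-w))h_v(a)$ is holomorphic near $\zeta$. A tetrahedron with vertices $v,w,p,p'$ contributes to its value at $\zeta$ the term
\[
\beta(v)|v-w|\frac{\Im(\bar zz')}{zz'}=\frac{\beta(v)|v-w|}{2i}\Bigl(\frac{\bar z}{z}-\frac{\overline{z'}}{z'}\Bigr),
\]
where $z=\zeta\cdot(p-v)$ and $z'=\zeta\cdot(p'-v)$ are ordered counterclockwise. The other tetrahedra contribute zero. The sum telescopes to a number of modulus $|\beta(v)||v-w|\sin\vartheta$, where $\vartheta\in(0,\pi)$ is the dihedral angle. This number is not zero. $\square$

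\subsection{The zeros of $T$ and the field at the corners}

In this subsection $\beta$ is faceted or spiked, $\zeta_0$ is good, and
\[
G(v,w)\ne0\quad\text{for all }v,w\in V,\ v\ne w. \tag{2.9}
\]
A \emph{side} is a pair $(v,w)$ in $V(\zeta_0)$ such that $\zeta_0\cdot w$ follows $\zeta_0\cdot v$ counterclockwise on the polygon $\zeta_0\cdot P$. For a side put $\zeta_{vw}=\zeta_0/(\zeta_0\cdot(w-v))$. Then $E(i\zeta_{vw})=\{v,w\}$.

\textbf{Lemma 2.5}. \emph{For every $v\in V(\zeta_0)$, the restriction of $u(v,\cdot)$ to $\Gamma$ has a simple zero $b_v$ such that $u(p,b_v)\ne0$ for all $p\in V\setminus\{v\}$.}

\textbf{Proof}. Let $(v,w)$ be a side. For bounded $z\in\C$ and a large integer $n$, let $b\in\Gamma$ be the point near $[\zeta_0]$ with
\[
b\cdot(w-v)=z+2\pi in+m\ln(2\pi in).
\]
Then $b=2\pi in\zeta_{vw}+O(\ln n)$, and
\[
h_v(b)\to0,\qquad h_w(b)e^{b\cdot(w-v)}\to h_w(\zeta_{vw})e^z.
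\]
Also, with some $c_0>0$,
\[
\Re b\cdot(x-v)\le-c_0n\operatorname{dist}(x,[v,w])+C|x-v|\ln n,\qquad x\in P. \tag{2.10}
\]

Let $p\in V\setminus\{w\}$. In (2.1) write $G(p,\cdot)=\chi G+(1-\chi)G$, where $\chi$ is a cutoff function equal to 1 near $p$ with small support. We claim that $\int\chi G\beta e^{b\cdot(x-v)}dx\to0$. For $p\ne v$ this is immediate from (2.10). For $p=v$ we may assume that $C|x-v|\le1/2$ on $\supp\chi$. Then (2.10) and the Cauchy--Schwarz inequality bound the integral by a constant times $n^{1/2}\cdot n^{-1}$.

Applying (2.7) to $(1-\chi)G$, we obtain, locally uniformly in $z$,
\[
e^{-b\cdot v}u(p,b)\to
\begin{cases}1+k^2G(v,w)h_w(\zeta_{vw})e^z,&p=v,\\ k^2G(p,w)h_w(\zeta_{vw})e^z,&p\ne v,w.\end{cases}
\]
By (2.9), the first limit has simple zeros and the second has no zeros. Finally, $w$ maximizes $\Re b\cdot x$ on $P$, so $u(w,b)\ne0$ for large $n$ by Lemma 2.1(i). Hurwitz's theorem completes the proof. $\square$

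Thus no function $u(v,\cdot)$, $v\in V$, vanishes identically on $\Gamma$. Hence the set
\[
B^\circ=\{b\in B:u(v,b)\ne0\text{ for all }v\in V\}
\]
is open, dense and connected in $B$.

\textbf{Lemma 2.6}. \emph{The zero set $Z$ of $T$ in $M\times B$ has an irreducible component $W_0$ with two properties. The function $T$ vanishes on $W_0$ to first order. The closure in $\overline M\times B$ of any other component contains no point $([\zeta_0],b)$ with $b\in B^\circ$.}

\textbf{Proof}. Call a point of $Z$ \emph{simple} if $dT\ne0$ there. A connected set of simple points lies in one component and meets no other.

\emph{Step 1. The zeros attached to one side}. Let $(v,w)$ be a side. The functions $1/(a\cdot(w-v))$ and $\eta=(a_3-iks)/a_1$ are local coordinates on $\overline M$ at $[\zeta_0]$, and $\eta=0$ on $\Gamma$. For $\eta$ in a small disc $D$, bounded $z$ and a large integer $n$, let $a$ be the point with this $\eta$ and with $a\cdot(w-v)=z+2\pi in$. By (2.8), locally uniformly on $\C\times D\times B$,
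\[
F_n(z,\eta,b):=\frac{T(a,b)}{h_v(a)e^{a\cdot v}}\ \to\ F(z,\eta,b):=u(v,b)+\kappa(\eta)e^zu(w,b).
\]
Here $\kappa(\eta)\ne0$ is the value of $h_w/h_v$ at the point of $M_\infty$ with coordinate $\eta$.

Let $\mathcal Y$ be the zero set of $F$ in $\C\times D\times B^\circ$. It is a covering of $D\times B^\circ$ whose sheets differ by shifts of $z$ by multiples of $2\pi i$. By Lemma 2.5, a small loop around $b_v$ in $\Gamma$ changes $z$ by exactly $2\pi i$. Hence $\mathcal Y$ is connected.

On $\mathcal Y$ we have $\partial_zF\ne0$. By Rouch\'e's theorem, each $q\in\mathcal Y$ has a polydisc neighborhood in which, for large $n$, the zeros of $F_n$ form a connected graph $z=z_n(\eta,b)$ of simple points converging to $\mathcal Y$. Let $W_n(q)$ be the component of $Z$ containing this graph.

If $q'\in\mathcal Y$ is near $q$, then $W_n(q')=W_n(q)$ for large $n$. Since $\mathcal Y$ is connected, the same is true for any two points $q,q'$. Let $q'$ be obtained from $q$ by adding $2\pi i$ to $z$. Since $F_{n+1}(z,\cdot)=F_n(z+2\pi i,\cdot)$, we get $W_{n+1}(q)=W_n(q')=W_n(q)$ for large $n$. Hence there is a component $W_{vw}$ with the following property:

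\begin{quote}
$(*)$ If $n_j\to\infty$, $F_{n_j}(q_j)=0$ and $q_j\to q\in\mathcal Y$, then for large $j$ the corresponding point of $M\times B$ is a simple point of $W_{vw}$.
\end{quote}

\emph{Step 2. Adjacent sides}. Let $(w',v)$ and $(v,w)$ be sides. Let $U\subset\Gamma$ be a small closed disc around $b_v$ with $U\setminus\{b_v\}\subset B^\circ$. For $R>0$ consider the convex set
\[
\Lambda_R=\{t\in\C:\Re t\zeta_0\cdot(p-v)\le-R\text{ for all }p\in V(\zeta_0)\setminus\{v\}\}.
\]
Let $a=b(t)$, $t\in\Lambda_R$. By (2.8), the quotient $T(a,b)/(h_v(a)e^{a\cdot v})$ tends to $u(v,b)$ as $R\to\infty$, uniformly in $t\in\Lambda_R$ and $b\in U$. Fix a large $R$. By Rouch\'e's theorem, $T(b(t),\cdot)$ has exactly one zero $\hat b(t)$ in $U$, and it is simple. The points $(b(t),\hat b(t))$ form a connected set of simple points. So they lie in one component $W$.

Define $t_n$ by $t_n\zeta_0\cdot(w-v)=-R+2\pi in$. Then $t_n\in\Lambda_R$ for large $n$. The points $(b(t_n),\hat b(t_n))$ correspond to zeros $(z_n,0,\hat b(t_n))$ of $F_n$ with bounded $z_n$. A subsequence converges to a zero $(z,0,b)$ of $F$ with $b\in U$. Since $u(v,b_v)=0\ne u(w,b_v)$, we have $b\ne b_v$. So this zero belongs to $\mathcal Y$, and $(*)$ gives $W=W_{vw}$. The choice $t_n\zeta_0\cdot(v-w')=R+2\pi in$ gives $W=W_{w'v}$ in the same way. Hence all the components $W_{vw}$ coincide. Denote this component by $W_0$.

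\emph{Step 3. There are no other zeros}. Let $(a_j,b_j)\in Z$ tend to $([\zeta_0],b)$ with $b\in B^\circ$. Along a subsequence, $a_j\to\infty$ in a direction $t\zeta_0$. The sum in (2.8) can vanish only if it has two terms of comparable size. So $E(t\zeta_0)=\{v,w\}$ for a side $(v,w)$, and $a_j\cdot(w-v)=z_j+2\pi in_j$ with $z_j$ bounded and $n_j\to\infty$. By $(*)$, a further subsequence consists of simple points of $W_0$. These points belong to no other component. $\square$

The last lemma shows that the corners act as receivers. Its hypothesis involves only incident waves from $\Gamma$, while its conclusion concerns all incident waves.

\textbf{Lemma 2.7}. \emph{Let $(\widetilde\beta,\widetilde u,\widetilde T)$ belong to an admissible medium or to the twin of one. Suppose that $\widetilde T=\lambda T$ on $M\times\Gamma$, where $\lambda\ne0$. Then for every $v\in V(\zeta_0)$}
\[
v\in\supp\widetilde\beta,\qquad \widetilde u(v,a)=u(v,a)\quad\text{for all }a\in M. \tag{2.11}
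\]

\textbf{Proof}. Choose a horizontal unit vector $\nu$ such that $v$ is the only maximum point of $\nu\cdot x$ on $P$. Lemma 2.1(ii) for both media and (2.6) give
\[
\int|\widetilde\beta|e^{\tau\nu\cdot(x-v)}dx=O(\tau^{-m}),\qquad\tau\to\infty. \tag{2.12}
\]
The same holds for all nearby horizontal vectors. Hence $\nu\cdot(x-v)\le0$ on $\supp\widetilde\beta$, and equality is possible only on the vertical line $\ell$ through $v$.

Let $b=b(t)$, where $t\to\infty$ and $\Re b=\tau\nu$. By (2.12), the complex measures $h_v(b)^{-1}\widetilde\beta e^{b\cdot(x-v)}dx$ have bounded variation. A subsequence converges weakly to a measure $\mu$ supported in $\ell\cap\supp\widetilde\beta$. Divide the identity $\widetilde T(b,a)=\lambda T(b,a)$ by $h_v(b)e^{b\cdot v}$. By (2.2) and (2.8), in the limit
\[
\int\widetilde u(x,a)\,d\mu(x)=\lambda u(v,a),\qquad a\in M. \tag{2.13}
\]

Fix $\sigma\in\R$. For large $\tau$ there is $a\in M$ with $\Re a=\tau\nu$ and $a_3=i\sigma$. Divide (2.13) by $e^{a\cdot v}$ and let $\tau\to\infty$. Lemma 2.1(i) gives $\int e^{i\sigma(x_3-v_3)}d\mu=\lambda$. Since $\sigma$ is arbitrary, $\mu$ is the point mass $\lambda$ at $v$. Now (2.11) follows from (2.13). $\square$

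\section{Proof of Theorem 1}

\emph{Step 1. The phase for a spiked medium}. Let $\beta$ be spiked. Assume that $\zeta_0$ is good, that (2.9) holds and that no two edges of $P$ are parallel. Take $B=\Gamma$. We claim that every component $W\ne W_0$ of $Z$ has the form $M\times\{b\}$.

By Lemma 2.6 and (C), the closure of $W$ in $\overline M\times\Gamma$ is analytic. If the claim fails, then the projection $W\to\Gamma$ is not constant. So its image is open and contains a point $b\in B^\circ$. By Chow's theorem, the fiber of $W$ over $b$ is an algebraic curve in $M$. It has a branch at infinity,
\[
a(\sigma)=\sigma^{-p}\bigl(\zeta+O(\sigma)\bigr),\qquad \sigma\in\C,\ \sigma\to0,
\]
where $p\ge1$ and $\zeta$ is null. At most one edge of $P$ projects to a point of the polygon $\zeta\cdot P$. So we can fix $\arg\sigma$ in such a way that $E(\sigma^{-p}\zeta)$ is a single vertex. Then (2.8) gives $T(a(\sigma),b)\ne0$ for small $|\sigma|$. This contradiction proves the claim.

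Now let $\beta'$ be admissible and have the same data (1.3). By (2.3) and the irreducibility of $W_0$, one of the functions $T'$, $T'^*$ vanishes on $W_0$. Its quotient by $T$ is holomorphic on $M\times B'$, where $B'$ is the set of $b\in\Gamma$ with $T(\cdot,b)\not\equiv0$. Also, $T\not\equiv0$ on $\Gamma\times\Gamma$ by (2.8). Lemma 2.3 gives $y\in\R^3$ such that one of the functions
\[
\widetilde\beta=\beta'(\cdot+y),\qquad \widetilde\beta=\beta'^*(\cdot+y) \tag{3.1}
\]
satisfies $\widetilde T=\lambda T$ on $M\times\Gamma$, with $|\lambda|=1$. Hence (2.11) holds.

\emph{Step 2. The exceptional sets}. For an integer $j\ge1$, let $\mathcal A_j$ be the set of $\beta'$ supported in $\{|x|\le j\}$ that satisfy $|\beta'|\le j$ and (1.1) with $\delta=1/j$ and some $\gamma$. This set is sequentially weakly-$*$ compact. Put
\[
d(\beta,\beta')=\inf_{y\in\R^3}\ \max_{\Sp\times\Sp}|A'-A^y|.
\]
Let $\mathcal B_j$ be the set of continuous $\Sigma$-valued $\beta$ supported in $\overline\Omega$ for which some $\beta'\in\mathcal A_j$ has the same data (1.3) and $d(\beta,\beta')\ge1/j$. By compactness and Lemma 2.2, $\mathcal B_j$ is closed under uniform convergence.

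If $d(\beta,\beta')=0$, then $\beta'$ is a translate of $\beta$. Indeed, let $A^{y_n}\to A'$. If $y_n$ has a finite limit point $y$, then $A'=A^y$. If $|y_n|\to\infty$, then $A^{y_n}\to0$ weakly in $L^2$, and so $A'=A=0$. In both cases (B) applies.

Therefore the $G_\delta$ set $X_0=X\setminus\bigcup_j\mathcal B_j$ has the uniqueness property of Theorem 1. By Baire's theorem, it remains to prove that $X\setminus\mathcal B_j$ is dense for each $j$.

Fix $j$, an integer $l\ge1$ and a non-zero $\Sigma$-valued $\beta_0\in C_0^\infty(\Omega)$. Such functions are dense in $X$. It suffices to find $\Sigma$-valued $\beta_n\in C_0^l(\Omega)$ that tend to $\beta_0$ in $C^l$ and lie outside $\mathcal B_j$ for large $n$. Indeed, $\mathcal B_j$ is closed, so close mollifications of these $\beta_n$ belong to $X\setminus\mathcal B_j$.

\emph{Step 3. Many weak spikes}. Choose a finite set $V_0\subset\Omega$ whose convex hull contains $\supp\beta_0$ in its interior. Choose $p\in\Omega$ with $p_2>\max_{V_0}x_2$. Consider the arc
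\[
Y=\bigl\{p+\bigl(t,-t^{\sqrt2},t^{\sqrt3}\bigr):0<t<\varepsilon\bigr\}\subset\Omega.
\]
The numbers $1,\sqrt2,\sqrt3$ are rationally independent. So distinct monomials in $x-p$ restrict to distinct powers of $t$. Hence a function that is real analytic near $p$ and vanishes on $Y$ is zero near $p$.

The horizontal projection of $Y$ is a strictly concave graph whose slope tends to zero at $p$. So for small $\varepsilon$, each point of $Y$ is the only maximum point on $V_0\cup Y$ of a linear function of $(x_1,x_2)$.

Take finite sets $Y_n\subset Y$ that become dense in $Y$. Move the points of $V_0\cup Y_n$ within $\Omega$ by less than $1/n$, so that no four are coplanar and no three have collinear horizontal projections. Let $P_n$ be their convex hull. If the displacement is small enough, then $\supp\beta_0$ lies in the interior of $P_n$, and the moved points of $Y_n$ project to vertices of $\zeta_0\cdot P_n$. No two edges of $P_n$ are parallel.

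Define $\beta_n$ by (2.5) with $P=P_n$, $N=l+1$, non-vertical $d_j$ and spikes supported in $\Omega$. Take $\alpha\in\Sigma\setminus\{0\}$ so small that $\|\beta_n-\beta_0\|_{C^l}<1/n$. Then $\zeta_0$ is good for $\beta_n$.

We can also arrange (2.9). The Green's function of $\beta_n(rx)$ at the points $v/r,w/r$ equals $r$ times that of $\beta_n$ at $v,w$ with the wave number $k/r$. By analyticity in the wave number, it is non-zero for all $r\ne1$ close to 1. Replace $\beta_n$ by such a dilation, with $r$ so close to 1 that the preceding properties persist.

Thus Step 1 applies to every $\beta_n$, and each point of $Y$ is a limit of vertices $v_n$ of $P_n$ at which (2.11) holds.

\emph{Step 4. Passage to the limit}. Suppose that $\beta_n\in\mathcal B_j$ along a subsequence, and let $\beta_n'\in\mathcal A_j$ be the corresponding functions. Let $\widetilde\beta_n$, $y_n$, $\lambda_n$ be given by Step 1. We may assume that the same alternative in (3.1) occurs for all $n$. By the first assertion in (2.11), the vectors $y_n$ are bounded. So we may also assume that $\widetilde\beta_n\to\widetilde\beta$ weakly-$*$ and $\lambda_n\to\lambda$. The limit $\widetilde\beta$ is admissible in the first alternative, and is the twin of an admissible function in the second.

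Let $u_0,T_0,A_0$ correspond to $\beta_0$. By Lemma 2.2 and (2.11),
\[
\widetilde T=\lambda T_0\ \text{ on }M\times\Gamma,\qquad
\widetilde u(x,a)=u_0(x,a)\ \text{ for }x\in Y,\ a\in M. \tag{3.2}
\]
The first equality and Lemma 2.1(ii) with $\nu=(0,1,0)$ show that $x_2$ has the same maximum on $\supp\widetilde\beta$ as on $\supp\beta_0$. Hence $p$ lies outside the convex hull $K$ of these two supports. The function $\widetilde u(\cdot,a)-u_0(\cdot,a)$ is real analytic in the connected set $\R^3\setminus K$. By (3.2) and the choice of $Y$,
\[
\widetilde u(x,ik\omega)=u_0(x,ik\omega),\qquad x\notin K,\ \omega\in\Sp. \tag{3.3}
\]

In the second alternative, the scattered part of $\widetilde u$ is an incoming wave, whereas that of $u_0$ is outgoing. Then (3.3) forces $A_0\equiv0$, and so $T_0\equiv0$. This contradicts Lemma 2.1(ii).

In the first alternative, (3.3) shows that the amplitudes of $\widetilde\beta_n$ and of $\beta_n$ both tend to $A_0$, uniformly on $\Sp\times\Sp$. Hence $d(\beta_n,\beta_n')\to0$, which contradicts $d(\beta_n,\beta_n')\ge1/j$.

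Thus $\beta_n\notin\mathcal B_j$ for large $n$. $\square$

\section{Proof of Theorem 2}

Rotate the coordinates so that $\zeta_0$ is good. Fix $v_0\in V(\zeta_0)$ and $\omega_0\in\Sp$. Let $w_0$ be a vertex farthest from $v_0$. Put $d=|w_0-v_0|$, $r=|x-v_0|$ and
\[
J(k)=\int\beta(x)u(x,ik\omega_0)\frac{\sin k(d-r)}{kr}\,dx.
\]
This function is analytic on $[0,\infty)$. Since $r\le d$ on $P$, (1.1) gives $J(0)=\int\beta(d-r)r^{-1}dx\ne0$. Let $K_\beta$ be the set of $k>0$ for which $J(k)=0$ or (2.9) fails. It is finite in each bounded interval. Fix $k\notin K_\beta$ and take $B=M$.

\emph{Step 1. Two corners}. Let $a\to\infty$ and $b\to\infty$ in good directions $\zeta$ and $\zeta'$, where $E(\zeta)=\{v\}$, $E(\zeta')=\{w\}$ and $v\ne w$. Then
\[
\frac{T(a,b)}{h_v(a)h_w(b)e^{a\cdot v+b\cdot w}}\to k^2G(v,w)\ne0, \tag{4.1}
\]
with no restriction on $|a|/|b|$.

To see this, put $f_a=\beta e^{a\cdot(x-v)}/h_v(a)$ and $g_b=\beta e^{b\cdot(x-w)}/h_w(b)$. We have $|f_a|\le C|a|^3e^{-c_0|a||x-v|}$, and $\int f_a\to1$ by (2.7). So $f_a$ is bounded in $L^1$ and tends to zero uniformly away from $v$. The same holds for $g_b$ and $w$. By (2.2), the quotient in (4.1) equals $\int f_ag_b+k^2\iint f_aGg_b$. Now (4.1) follows, because $G$ is continuous at $(v,w)$ and $\int_P|G(x,\xi)|d\xi$ is bounded on $P$.

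\emph{Step 2. The zero set}. Let $W^t$ denote the image of $W$ under $(a,b)\mapsto(b,a)$. We claim that $Z=W_0\cup W_0^t$.

Suppose that $W$ is another component. By Lemma 2.6 for $W$ and $W^t$, the closure $\overline W$ in $\overline M\times\overline M$ omits a point of $M_\infty\times\overline M$ and a point of $\overline M\times M_\infty$. By (C) and Chow's theorem, $\overline W$ is an algebraic hypersurface. We first show that
\[
([\zeta],b)\notin\overline W,\qquad (b,[\zeta])\notin\overline W\qquad\text{for all good }\zeta\text{ and all }b\in M. \tag{4.2}
\]

Let $([\zeta],b)\in\overline W$, with $\zeta$ good and $b\in M$. There is a punctured holomorphic disc $(a(\sigma),b(\sigma))$ in $W$ with $a(\sigma)=\sigma^{-p}(\zeta+O(\sigma))$ and $b(\sigma)\to b$. Letting $\sigma\to0$ along different rays in (2.8), we find
\[
u(v,b)=0\quad\text{for all }v\in V(\zeta). \tag{4.3}
\]
Let $H$ be an irreducible component of $\overline W\cap(M_\infty\times\overline M)$ through $([\zeta],b)$. It has dimension two. Since (4.3) also holds at the nearby points of $H$, the projection of $H$ to $\overline M$ is not onto. So $H=M_\infty\times H'$, where $H'$ is an algebraic curve through $b$.

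Every vertex belongs to $V(\zeta)$ for some good $\zeta$. Hence (4.3) shows that all the functions $u(v,\cdot)$, $v\in V$, vanish on the unbounded set $H'\cap M$. This contradicts Lemma 2.1(i) at a vertex that maximizes $\Re b\cdot x$. The same argument applies to $W^t$, and (4.2) is proved.

Next, fix a vertex $v$ and good vectors $\zeta,\zeta'$ with $v\in V(\zeta)\setminus V(\zeta')$. To obtain $\zeta'$, project along a direction that points from $v$ into the interior of $P$. In $\overline M\times\overline M\cong(\mathbb{CP}^1)^4$, the hypersurface $\overline W$ is given by a polynomial that has positive degree in at least one of the four factors. So it meets $\ell\times\ell'$ for some projective lines $\ell,\ell'\subset\overline M$ through $[\zeta],[\zeta']$.

The intersection contains a compact curve, which cannot lie in the affine space $\C^6$. By (4.2), its only point outside $M\times M$ is $([\zeta],[\zeta'])$. Hence $T$ vanishes along a branch
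\[
a=\sigma^{-p}\bigl(c_1\zeta+O(\sigma)\bigr),\qquad b=\sigma^{-q}\bigl(c_2\zeta'+O(\sigma)\bigr),\qquad p,q\ge1,\ c_1c_2\ne0.
\]
For $\arg\sigma$ in an open interval, $E(c_1\sigma^{-p}\zeta)=\{v\}$. For all but finitely many of these arguments, $E(c_2\sigma^{-q}\zeta')$ is a single vertex $w\in V(\zeta')$. Since $w\ne v$, this contradicts (4.1). The claim is proved.

\emph{Step 3. The phase}. By (2.3), one of the functions $T'$, $T'^*$ vanishes on $W_0$. It is symmetric, so it also vanishes on $W_0^t$. Hence it is divisible by $T$. By Lemma 2.3, one of the functions (3.1) satisfies
\[
\widetilde T=\lambda T\ \text{ on }M\times M,\qquad|\lambda|=1. \tag{4.4}
\]
Put $\widetilde\Phi=\Phi$ in the first alternative of (3.1) and $\widetilde\Phi=\overline\Phi$ in the second.

By Lemma 2.1(ii), $\supp\widetilde\beta\subset P$. By (4.4), we can apply (A) to $f=\widetilde\beta\,\widetilde u(\cdot,b)-\lambda\beta u(\cdot,b)$ at the point $v_0\in\partial P$. Together with (2.1), this gives
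\[
\widetilde u(v_0,b)-e^{b\cdot v_0}=\lambda k^2\int\widetilde\Phi(v_0,x)\beta(x)u(x,b)\,dx.
\]
By Lemma 2.7, the left side equals $u(v_0,b)-e^{b\cdot v_0}$. Using (2.1) again, we obtain for all $b\in M$
\[
\int g(x)\beta(x)u(x,b)\,dx=0,\qquad g=\Phi(v_0,\cdot)-\lambda\widetilde\Phi(v_0,\cdot). \tag{4.5}
\]

\emph{Step 4. The twin is impossible}. Suppose that $\widetilde\Phi=\overline\Phi$. Let $\psi$ be the total field generated by the incident field $g$,
\[
\psi=g+k^2\int G(\cdot,\xi)\beta g\,d\xi=g+k^2\int\Phi(\cdot,\xi)\beta\psi\,d\xi.
\]
It belongs to $L^2(P)$ and is $C^1$ near $w_0$. Since $G$ is symmetric, (4.5) says that $\int\beta\psi e^{b\cdot x}dx=0$ for all $b\in M$.

Let $b\to\infty$ in a good direction $\zeta$ with $E(\zeta)=\{w_0\}$. Only a neighborhood of $w_0$ contributes, and (2.7) gives $\psi(w_0)=0$. On the other hand, (A) gives $\psi(w_0)=g(w_0)$. So $g(w_0)=0$, that is, $\lambda=e^{2ikd}$. Hence $g$ is a non-zero multiple of $r^{-1}\sin k(d-r)$. Now (4.5) with $b=ik\omega_0$ gives $J(k)=0$, contrary to the choice of $k$.

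\emph{Step 5. Conclusion}. Thus $\widetilde\beta=\beta'(\cdot+y)$ and $\widetilde\Phi=\Phi$. Equality (4.5) becomes
\[
(1-\lambda)\bigl(u(v_0,b)-e^{b\cdot v_0}\bigr)=0.
\]
Taking for $b$ the zero $b_{v_0}$ of Lemma 2.5, we get $\lambda=1$. By (4.4), the media $\beta'(\cdot+y)$ and $\beta$ have the same scattering amplitude. By (B), they coincide. $\square$

\begin{thebibliography}{99}

\bibitem{BPS} E. Bl{\aa}sten, L. P\"aiv\"arinta and J. Sylvester, Corners always scatter, \emph{Comm. Math. Phys.} 331 (2014), 725--753.

\bibitem{Br} M. Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 653--663.

\bibitem{BS} Yu. M. Bruck and L. G. Sodin, On the ambiguity of the image reconstruction problem, \emph{Opt. Commun.} 30 (1979), 304--308.

\bibitem{CS} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.

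\bibitem{CK} D. Colton and R. Kress, \emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 3rd ed., Springer, 2013.

\bibitem{Ik} M. Ikehata, Reconstruction of a source domain from the Cauchy data, \emph{Inverse Problems} 15 (1999), 637--645.

\bibitem{IM} C. Itzykson and A. Martin, Phase-shift ambiguities for analytic amplitudes, \emph{Nuovo Cimento A} 17 (1973), 245--287.

\bibitem{JLZ} X. Ji, X. Liu and B. Zhang, Target reconstruction with a reference point scatterer using phaseless far field patterns, arXiv:1805.08035.

\bibitem{KKN} V. A. Khoa, M. V. Klibanov and L. H. Nguyen, Convexification for a three-dimensional inverse scattering problem with the moving point source, \emph{SIAM J. Imaging Sci.} 13 (2020), 871--904.

\bibitem{Ki} A. Kirsch, \emph{An Introduction to the Mathematical Theory of Inverse Problems}, 2nd ed., Springer, 2011.

\bibitem{K14} M. V. Klibanov, Phaseless inverse scattering problems in three dimensions, \emph{SIAM J. Appl. Math.} 74 (2014), 392--410.

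\bibitem{K16} M. V. Klibanov, Uniqueness of a phaseless inverse scattering problem for the generalized 3-D Helmholtz equation, arXiv preprint, July 2016.

\bibitem{KR} M. V. Klibanov and V. G. Romanov, Uniqueness of a 3-D coefficient inverse scattering problem without the phase information, \emph{Inverse Problems} 33 (2017), 095007.

\bibitem{Ma} A. Martin, Construction of the scattering amplitude from the differential cross-sections, \emph{Nuovo Cimento A} 59 (1969), 131--152.

\bibitem{Na} A. I. Nachman, Reconstructions from boundary measurements, \emph{Ann. of Math.} 128 (1988), 531--576.

\bibitem{Ne} R. G. Newton, Determination of the amplitude from the differential cross section by unitarity, \emph{J. Math. Phys.} 9 (1968), 2050--2055.

\bibitem{No88} R. G. Novikov, Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$, \emph{Funct. Anal. Appl.} 22 (1988), 263--272.

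\bibitem{No1} R. G. Novikov, Formulas for phase recovering from phaseless scattering data at fixed frequency, arXiv:1502.02282.

\bibitem{No2} R. G. Novikov, Explicit formulas and global uniqueness for phaseless inverse scattering in multidimensions, arXiv:1412.5006.

\bibitem{RS} Rakesh and M. Salo, The fixed angle scattering problem and wave equation inverse problems with two measurements, \emph{Inverse Problems} 36 (2020), 035005.

\bibitem{Ra} A. G. Ramm, Recovery of the potential from fixed-energy scattering data, \emph{Inverse Problems} 4 (1988), 877--886. See also arXiv:math-ph/0008010.

\bibitem{ReSt} R. Remmert and K. Stein, \"Uber die wesentlichen Singularit\"aten analytischer Mengen, \emph{Math. Ann.} 126 (1953), 263--306.

\bibitem{SH} J. L. C. Sanz and T. S. Huang, Unique reconstruction of a band-limited multidimensional signal from its phase or magnitude, \emph{J. Opt. Soc. Amer.} 73 (1983), 1446--1450.

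\bibitem{St} P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, \emph{Comm. Partial Differential Equations} 17 (1992), 55--68.

\bibitem{XZZ} X. Xu, B. Zhang and H. Zhang, Uniqueness in inverse scattering problems with phaseless far-field data at a fixed frequency, arXiv:1709.07878.

\bibitem{ZG} D. Zhang and Y. Guo, Uniqueness results on phaseless inverse scattering with a reference ball, arXiv:1802.03592.

\end{thebibliography}
\end{document}
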